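# Growth of abelian and non-abelian gauge fields in space-time oscillations: sharp bounds and heating by colour memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gauge fields in a plane space-time oscillation without linearising the field equations. When the oscillation travels at the speed of light, there is no parametric resonance for any compact gauge group, coupling or amplitude. The energy grows at most as $t^2$, and we find the optimal coefficient. Exponential growth requires a superluminal phase velocity. Abelian and non-abelian fields nevertheless behave very differently. The energy of a localised $U(1)$ pulse stays bounded for all time. A localised $SU(2)$ pulse in a weak, short wave can gain energy linearly in time, over an interval that grows as an inverse power of the strain. We obtain the rate, exactly in the coupling $g$, in terms of the colour memory of the pulse. For sphaleron-type pulses in a wave of strain $\epsilon$ and frequency $\omega$, it is $4\pi\epsilon^2\omega^2/g^2$, whatever their size or energy.

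## I. Introduction

A gravitational wave (GW) crossing a transverse electromagnetic field is partly converted into light [1]. Non-abelian versions of this effect have been studied for homogeneous condensates and special wave solutions [2–4]. Whether the transfer of energy can become exponential is a separate question. Plane waves create no particles of a free field [5]. Brandenberger et al. [6] found resonance for standing waves and in refractive media, and noted its absence for a free scalar in a travelling vacuum wave. The role of the modulation velocity is also familiar in linear optics [7]. These results do not control a self-interacting field.

Dave, Digal and Mamale [8] considered $U(1)$ and $SU(2)$ fields in the metric

$$ds^2=-dt^2+(1-h)dx^2+(1+h)dy^2+dz^2,\qquad h=\epsilon\sin\omega(t-z).\tag{1}$$

From linearised mode equations at $z=0$ and from lattice simulations, they reported exponential growth. They also suggested that GWs excite non-abelian fields more efficiently than abelian ones.

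Here we treat the full Yang–Mills equations in $3+1$ dimensions. We correct the first conclusion and prove a quantitative form of the second. Let $\mathcal E$ and $P_z$ be the energy and momentum of the field. There are three main results.

1. In the metric (1), $\mathcal E-P_z$ is conserved, and for every compact gauge group
$$\limsup_{t\to\infty}\frac{\mathcal E(t)}{t^2}\le\frac{\epsilon^2\omega^2}{4\sqrt{1-\epsilon^2}}\,(\mathcal E-P_z).$$
Equality occurs in a periodic box.

2. A $U(1)$ field initially confined to a ball of radius $R$ obeys $\mathcal E(t)\le C(1+\epsilon^2\omega^2R^2)\,\mathcal E(0)$ for all time. For $\epsilon\le1/2$ the constant is absolute.

3. No such bound holds for $SU(2)$. In a weak, short wave, a localised pulse absorbs energy at the late-time rate
$$\frac{\epsilon^2\omega^2}{8}\int d\Omega\,(1-\cos\vartheta)\,|M|^2 .$$
Here $M$ is the colour memory [9] of the pulse, and $\vartheta$ is measured from the direction of the wave. The range of validity is given with Eq. (30).

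To our knowledge, these bounds and the relation between GW absorption and colour memory are new.

Section II contains the field equations and the bounds valid at all amplitudes. Section III derives the heating law and treats the $CP$-odd density. Section IV discusses the results and their limits.

## II. Parametric resonance beyond the linear approximation

We allow any polarisation and any phase velocity $1/\nu$, with $\nu\ge0$:

$$ds^2=-dt^2+dz^2+\gamma_{AB}(u)\,dx^Adx^B,\qquad u=t-\nu z .$$

The matrix $\gamma$ is smooth, positive definite and of period $T$. A prime denotes $d/du$. We choose a transverse orthonormal coframe with $(e^a)'=k_{ab}e^b$ and $k$ symmetric, and put

$$a=(\det\gamma)^{1/4},\qquad \theta=a'/a,\qquad \sigma=\tfrac12(k_{11}-k_{22})-ik_{12}.$$

Let $\theta_*$ and $\sigma_*$ be the maxima of $|\theta|$ and $|\sigma|$, and let $S$ be the period average of $|\sigma|^2$. For the metric (1),

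$$\sigma=-\frac{h'}{2(1-h^2)},\qquad \theta=h\sigma,\qquad S=\frac{\epsilon^2\omega^2}{8\sqrt{1-\epsilon^2}}.\tag{2}$$

The gauge group is compact, and $D_\mu=\partial_\mu+g[A_\mu,\cdot\,]$. For $SU(2)$ we take $[\mathsf T_a,\mathsf T_b]=\epsilon_{abc}\mathsf T_c$. Norms and dot products include the sum over colours.

The initial data are smooth and satisfy the Gauss law. They are either *localised*, meaning that the field strength vanishes outside a ball, or periodic in a box containing a whole number of wavelengths. We use the theorem of Chruściel and Shatah [10]: on a globally hyperbolic four-dimensional space-time, smooth Yang–Mills data with compact gauge group have a global smooth solution, unique up to gauge.

Let $\mathbf G=\mathbf E+i\mathbf B$ in the orthonormal frame, with $E_i=F_{it}$. We use the rescaled Newman–Penrose components [11]

$$\psi_0=-\tfrac a2(G_1+iG_2),\qquad \psi_1=\tfrac a2G_3,\qquad \psi_2=\tfrac a2(G_1-iG_2).$$

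With $m=e^1+ie^2$, the Yang–Mills equation and the Bianchi identity together say that the two-form

$$a^{-1}\big[\psi_2\,m\wedge d(t-z)-\psi_0\,\bar m\wedge d(t+z)+\psi_1(2\,dz\wedge dt+m\wedge\bar m)\big]$$

is covariantly closed. Define $D_\pm=D_t\pm D_z$, $\mathcal D=D_{e_1}+iD_{e_2}$ and $\bar{\mathcal D}=D_{e_1}-iD_{e_2}$. Since $dm=du\wedge(\theta m+\bar\sigma\bar m)$, the four components of this condition are

$$\begin{aligned}D_-\psi_0&=\mathcal D\psi_1-(1-\nu)\bar\sigma\psi_2,\\ D_+\psi_1&=\bar{\mathcal D}\psi_0-(1-\nu)\theta\psi_1,\end{aligned}\tag{3}$$

$$\begin{aligned}D_-\psi_1&=\mathcal D\psi_2-(1+\nu)\theta\psi_1,\\ D_+\psi_2&=\bar{\mathcal D}\psi_1-(1+\nu)\sigma\psi_0.\end{aligned}\tag{4}$$

These equations are exact. The self-interaction enters only through the covariant derivatives.

### A. The time evolution of the energy

Put

$$I_j=\int|\psi_j|^2dx\,dy,\qquad Z=\theta I_1+\mathrm{Re}\int\sigma\,\bar\psi_2\cdot\psi_0\,dx\,dy .$$

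For every connection, the adjoint of $\mathcal D$ on the transverse plane is $-\bar{\mathcal D}$. Equations (3) and (4) therefore give

$$\partial_-I_0+\partial_+I_1=-2(1-\nu)Z,\qquad \partial_-I_1+\partial_+I_2=-2(1+\nu)Z.\tag{5}$$

The coupling has dropped out. The quantities

$$N_-=\int(I_0+I_1)\,dz,\qquad N_+=\int(I_1+I_2)\,dz$$

are the light-cone momenta $N_\pm=\frac12(\mathcal E\pm P_z)$. With $k_*=\max(\theta_*,\sigma_*)$, Eq. (5) and the Cauchy–Schwarz inequality give

$$\dot N_\pm=-2(1\pm\nu)\int Z\,dz,\qquad \Big|\int Z\,dz\Big|\le k_*\sqrt{N_+N_-}.\tag{6}$$

*Subluminal waves, $\nu>1$.* The combination $(\nu-1)N_++(\nu+1)N_-$ is conserved, so

$$\mathcal E(t)\le\frac{\nu+1}{\nu-1}\,\mathcal E(0).\tag{7}$$

*Superluminal waves, $\nu<1$.* The combination $K=(1-\nu)N_++(1+\nu)N_-$ obeys

$$\dot K\le4(1-\nu^2)k_*\sqrt{N_+N_-}\le2k_*\sqrt{1-\nu^2}\,K .$$

Hence

$$\mathcal E(t)\le\frac{1+\nu}{1-\nu}\,e^{2\mu t}\,\mathcal E(0),\qquad \mu=k_*\sqrt{1-\nu^2}.\tag{8}$$

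A circularly polarised wave has $\theta=0$ and $\sigma=\sigma_*e^{i\varpi u}$ for a constant $\varpi$. It admits the one-colour solution with $\psi_1=0$ and

$$\psi_0=-\sqrt{1-\nu}\;e^{\mu t-i\varpi(1-\nu)(t+z)/2},\qquad \psi_2=\sqrt{1+\nu}\;e^{\mu t+i\varpi(1+\nu)(t-z)/2}.$$

Its energy density grows at exactly the rate in (8). For these waves, self-interaction cannot raise the resonance exponent above the abelian value.

*Luminal waves, $\nu=1$.* Now $N_-$ is conserved. Writing $\|\cdot\|$ for the $L^2$ norm at fixed time, we have

$$\dot{\mathcal E}\le4\|\sigma\psi_0\|\sqrt{\mathcal E}+4\theta_*N_-.\tag{9}$$

To find the optimal constant, we show that $\psi_0$ cannot remain where the shear is largest. Let $f(u)$ be periodic with $f'=|\sigma|^2-S$. Since $f'\ge-S$, we have $\max f-\min f\le ST$. The first of Eqs. (5) gives

$$\frac d{dt}\int f\,(I_0+I_1)\,dz=2\int(|\sigma|^2-S)\,I_0\,dz .$$

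It follows that $\int_0^t\|\sigma\psi_0\|^2dt\le SN_-(t+T/2)$. Integrating (9) and applying Cauchy–Schwarz in time, we obtain

$$\boxed{\;\sqrt{\mathcal E(t)}\le\sqrt{\mathcal E(0)+4\theta_*N_-t}+2\sqrt{SN_-\,t\,(t+T/2)}\;}\tag{10}$$

Thus $\limsup\mathcal E/t^2\le4SN_-$. With (2), this is the first result of the Introduction.

The coefficient is attained. In the metric (1), take a constant real colour vector $c$ and set

$$\psi_0=-c,\qquad\psi_1=0,\qquad\psi_2=(1+2t\sigma)\,c .$$

This solves (3) and (4) in a periodic box, and starts from a purely electric field. It is an exact form of Gertsenshtein conversion [1]. Since $\sigma$ has zero mean, $\mathcal E(t)=\mathcal E(0)+4SN_-t^2$.

Setting $z=0$ in the coefficients, as in the mode analysis of Ref. [8], replaces the travelling wave by an oscillation with $\nu=0$. This is the regime in which resonance is allowed. In the metric (1) itself, Eq. (10) excludes sustained exponential growth.

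### B. The momentum modes of a localised $U(1)$ field

From now on $\nu=1$, and the data are localised in a ball of radius $R$. We use units with $R=1$. In this subsection, $C$ depends only on upper and lower bounds for the eigenvalues of $\gamma$, and norms are taken in $z$.

Maxwell fields on a plane wave reduce to a scalar field (see, for example, Ref. [12]). After a Fourier transform in $(x,y)$, with momentum $\mathbf q\neq0$, the operators $\mathcal D$ and $\bar{\mathcal D}$ become $i\kappa$ and $i\bar\kappa$. Here

$$\kappa'=-\theta\kappa-\bar\sigma\bar\kappa,\qquad|\kappa|^2=q^2\lambda(u),\qquad C^{-1}\le\lambda\le C .$$

Define $\chi$ by $\hat\psi_1=i\bar\kappa\chi$. Equations (3) and (4) give

$$\hat\psi_0=\partial_+\chi,\qquad \hat\psi_2=\frac{\bar\kappa}{\kappa}\partial_-\chi-2\sigma\chi,\qquad \partial_+\partial_-\chi+q^2\lambda\chi=0.\tag{11}$$

Because $\partial_+\lambda=0$, the wave equation in (11) implies

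$$\partial_-|\partial_+\chi|^2+\partial_+(q^2\lambda|\chi|^2)=0,\qquad \partial_+(\lambda^{-1}|\partial_-\chi|^2)+\partial_-(q^2|\chi|^2)=0 .$$

It therefore conserves

$$Q[\chi]=\int\big(|\partial_+\chi|^2+\lambda^{-1}|\partial_-\chi|^2+q^2(1+\lambda)|\chi|^2\big)dz .$$

Let $e_{\mathbf q}(t)=\sum_j\|\hat\psi_j\|^2$. The Gauss law reads $2\partial_z(a\hat\psi_1)=ia(\bar\kappa\hat\psi_0-\kappa\hat\psi_2)$. Integrating it over $|z|\le1$ at $t=0$ gives $\|\chi(0)\|^2\le Ce_{\mathbf q}(0)$. From (11) we then have

$$Q[\chi]\le C(1+\sigma_*^2)\,e_{\mathbf q}(0),\qquad e_{\mathbf q}(t)\le CQ[\chi]+C\sigma_*^2\|\chi(t)\|^2.\tag{12}$$

The direct estimate $\|\chi\|^2\le Q/q^2$ is not integrable at small $q$, so we need a better one. The operator $Y=\partial_++\lambda^{-1}\partial_-$ maps solutions of the wave equation to solutions. We construct a solution $\Psi$ with $Y\Psi=\chi$. The Cauchy data of $Y\Psi$ and $\chi$ agree if, at $t=0$,

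$$\partial_+\Psi=\frac{\lambda\chi+2\partial_z\Psi}{1+\lambda},\qquad 2\partial_z\Big(\frac{\lambda\chi+2\partial_z\Psi}{1+\lambda}\Big)-q^2(1+\lambda)\Psi=\hat\psi_0 .$$

The second equation is a coercive ordinary differential equation and has a unique decaying solution. Put $H=\|\partial_z\Psi\|^2+q^2\|\Psi\|^2$, so that $\sup|\Psi|^2\le H/2q$. Multiplying the equation by $\bar\Psi$ and integrating gives

$$H\le C\big(\|\chi(0)\|^2+q^{-1}\|\hat\psi_0(0)\|_{L^1}^2\big)\le C(1+q^{-1})\,e_{\mathbf q}(0).$$

Since $Q[\Psi]$ is conserved, at every time

$$\|\chi(t)\|^2\le CQ[\Psi]\le C(1+q^{-1})\,e_{\mathbf q}(0).\tag{13}$$

Plancherel's theorem gives $\int e_{\mathbf q}(0)\,d^2q\le C\mathcal E(0)$. Compact support gives $e_{\mathbf q}(0)\le C\mathcal E(0)$. As $1/q$ is locally integrable in two dimensions, we can integrate (12) and (13) over $\mathbf q$. Restoring $R$,

$$\boxed{\;\mathcal E_{U(1)}(t)\le C\,(1+\sigma_*^2R^2)\,\mathcal E(0)\quad\text{for all }t\;}\tag{14}$$

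This is the second result. It also holds for $SU(2)$ at $g=0$.

## III. Localised pulses in a weak wave

We now use the metric (1), with $\epsilon\le1/2$ and $R=1$. We fix the initial values of $A_i$ and $\Pi^i=a^2E^i$. The Gauss law $D_i\Pi^i=0$ does not involve the metric, so the same data can be used for every $\epsilon$ and $\omega$. They need not be small.

Let $\mathring A$ be the full non-linear solution with these data in flat space. We write $\phi_j$ for its components $\psi_j$, and mark its covariant derivatives with a ring. In this section, constants depend only on the data and the gauge theory. The symbol $\mathcal P$ stands for any bound of the form $C\langle t\rangle^p$, where $\langle t\rangle=(1+t^2)^{1/2}$. We also set

$$\tau=t-r,\qquad \mathbf n=\mathbf x/r,\qquad \xi=1-\cos\vartheta=1-z/r .$$

The decay of the flat solution follows from the conformal method [13]. The exterior of the ball is simply connected, and $\pi_2$ of a Lie group is trivial. The data therefore vanish outside the ball in a suitable gauge, and extend smoothly to $S^3$. By conformal invariance and Ref. [10], the solution extends smoothly to the Einstein cylinder, in which Minkowski space has compact closure.

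Translations extend smoothly to the cylinder, so all Cartesian covariant derivatives of the field strength are bounded. Now write

$$\mathbf G=G_{\rm out}(\hat{\boldsymbol\vartheta}+i\hat{\boldsymbol\varphi})+G_r\,\mathbf n+G_{\rm in}(\hat{\boldsymbol\vartheta}-i\hat{\boldsymbol\varphi}).$$

Transforming back from the cylinder coordinates $\arctan(t\pm r)$ gives the standard peeling bounds, for $t\ge0$:

$$|G_{\rm out}|\le\frac{C}{\langle t\rangle\langle\tau\rangle^3},\qquad|G_r|\le\frac{C}{\langle t\rangle^2\langle\tau\rangle^2},\qquad|G_{\rm in}|\le\frac{C}{\langle t\rangle^3\langle\tau\rangle}.\tag{15}$$

The field vanishes for $\tau\le-1$. In terms of these components,

$$\begin{aligned}2\phi_0&=e^{i\varphi}\big[\xi G_{\rm out}-\sin\vartheta\,G_r-(2-\xi)G_{\rm in}\big],\\2\phi_1&=\cos\vartheta\,G_r-\sin\vartheta\,(G_{\rm out}+G_{\rm in}).\end{aligned}\tag{16}$$

Since $\sin^2\vartheta\le2\xi$, we obtain

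$$|\phi_0|\le\frac{C\xi}{\langle t\rangle\langle\tau\rangle^3}+\frac{C}{\langle t\rangle^3},\qquad|\phi_1|\le\frac{C\sqrt\xi}{\langle t\rangle\langle\tau\rangle^3}+\frac{C}{\langle t\rangle^2\langle\tau\rangle^2}.\tag{17}$$

We call a line of fixed $(u,x,y)$ a *ray*. Along a ray, $d\tau/dt=\xi$ and $\xi$ is non-increasing. Let $t_0\ge0$ be the first time at which the ray lies in the region $\tau\ge-2$, and put $U=u+3$. Using $u=\tau+r\xi$, we have in this region

$$\xi\,(t-t_0)\le\tau+2,\qquad 1\le U\le C\big(\langle\tau\rangle+\xi\langle t\rangle\big)\le C'\langle t\rangle .$$

Together with (17), these inequalities give, uniformly over rays,

$$\int_{t_0}^\infty(t-t_0)\big(\langle t\rangle^2|\phi_0|^2+U^2|\phi_1|^2\big)dt\le C\int_{t_0}^\infty\Big(\frac{\xi}{\langle\tau\rangle^5}+\frac1{\langle t\rangle^2}\Big)dt\le C.\tag{18}$$

### A. The energy absorbed from the wave

Define $X$ and $W$ by

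$$\mathring D_+X=\phi_0,\qquad X|_{t=0}=0,\qquad W(t)=\int|X|^2d^3x.\tag{19}$$

Thus $X$ is the parallel-transported integral of $\phi_0$ along a ray, and $W$ is gauge invariant. Commuting derivatives through (19) shows that $X$ and its first two covariant derivatives are bounded by $\mathcal P$.

We will prove that there are constants $C$ and $p\ge1$ such that, for every $\omega$ and all $0\le t\le1/\epsilon$,

$$\Big|\mathcal E(t)-\mathcal E(0)-\tfrac12\epsilon^2\omega^2W(t)\Big|\le C\epsilon\,(1+\epsilon\omega)^2\langle t\rangle^p.\tag{20}$$

The coordinate speed of light is at most $1+\epsilon$. For $t\le1/\epsilon$, both solutions are therefore supported in $\tau\ge-2$, and all integrals below are over that region.

Put both solutions in the gauge $A_t+A_z=0$, leaving $A_i$ unchanged at $t=0$. Then

$$\partial_+A_x=\frac{2\sqrt{1-h}}{a}\,\mathrm{Re}\,\psi_0,\qquad\partial_+A_y=\frac{2\sqrt{1+h}}{a}\,\mathrm{Im}\,\psi_0,\qquad\partial_+A_z=-\frac2a\,\mathrm{Re}\,\psi_1.\tag{21}$$

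At $\nu=1$, Eqs. (3) and (21) form a closed system. It contains neither $\psi_2$ nor any derivative of $h$, which is why the estimates can be uniform in $\omega$. We treat this system first.

*The components $\psi_0$ and $\psi_1$.* Let $\delta_j=\psi_j-\phi_j$ and $b=A-\mathring A$. Initially $b=0$ and $\delta_j=O(\epsilon)$. Subtracting the flat equations, and keeping the exact connection on the left, gives

$$D_-\delta_0-\mathcal D\delta_1=s_0,\qquad D_+\delta_1-\bar{\mathcal D}\delta_0=s_1,\tag{22}$$

where

$$|s_0|\le C\big(|b_z||\phi_0|+|b_\perp||\phi_1|+\epsilon\big),\qquad|s_1|\le C\big(|b_\perp||\phi_0|+\epsilon\big).$$

Equation (21) gives

$$|\partial_+b_\perp|\le C(|\delta_0|+\epsilon),\qquad|\partial_+b_z|\le C(|\delta_1|+\epsilon).\tag{23}$$

On each ray $b(t_0)=0$, so Cauchy–Schwarz yields

$$|b_\perp|^2\le(t-t_0)\int_{t_0}^t|\partial_+b_\perp|^2dt',\qquad|b_z|^2\le(t-t_0)\langle t\rangle\int_{t_0}^t\frac{|\partial_+b_z|^2}{\langle t'\rangle}dt'.$$

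We insert these in the bounds for $s_0$ and $s_1$, and use (18) and $U\le C\langle t\rangle$. On each ray,

$$\int_{t_0}^t\big(U|s_0|^2+\langle t'\rangle|s_1|^2\big)dt'\le C\int_{t_0}^t\Big(\frac{|\delta_0|^2}{U}+\frac{|\delta_1|^2}{\langle t'\rangle}\Big)dt'+\epsilon^2\mathcal P.\tag{24}$$

Now let $y(t)=\int U^{-\ell}(|\delta_0|^2+|\delta_1|^2)\,d^3x$, with $\ell>0$. The calculation leading to (5), applied to (22), gives

$$y(t)+2\ell\iint U^{-\ell-1}|\delta_0|^2=y(0)+2\,\mathrm{Re}\iint U^{-\ell}\big(\bar\delta_0\cdot s_0+\bar\delta_1\cdot s_1\big).$$

The double integrals run over space and over times up to $t$. On the right we use

$$2|\delta_0||s_0|\le U^{-1}|\delta_0|^2+U|s_0|^2,\qquad2|\delta_1||s_1|\le\langle t\rangle^{-1}|\delta_1|^2+\langle t\rangle|s_1|^2,$$

and then apply (24) ray by ray. Since $U$ is constant on rays, the resulting constants do not depend on $\ell$. For large $\ell$, the $\delta_0$ terms are therefore absorbed on the left, leaving

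$$y(t)\le\epsilon^2\mathcal P+C\int_0^t\frac{y(t')}{\langle t'\rangle}\,dt' .$$

Grönwall's inequality gives $y\le\epsilon^2\mathcal P$. Removing the weight and integrating (23), we conclude that

$$\|\delta_0\|+\|\delta_1\|+\|b\|\le\epsilon\,\mathcal P.\tag{25}$$

*The component $\psi_2$.* Define

$$\tilde\psi_1=\phi_1+\tfrac12h\,\mathring{\mathcal D}X,\qquad\tilde\psi_2=\phi_2+h'X .$$

Since $\partial_-h=2h'$ and $\partial_+h=0$,

$$\mathring D_-\tilde\psi_1-\mathring{\mathcal D}\tilde\psi_2=\tfrac12h\,\mathring D_-\mathring{\mathcal D}X,\qquad\mathring D_+\tilde\psi_2-\mathring{\bar{\mathcal D}}\tilde\psi_1=h'\phi_0-\tfrac12h\,\mathring{\bar{\mathcal D}}\mathring{\mathcal D}X .$$

By (2) and (4), the corresponding right-hand sides for the exact solution are $-2\theta\psi_1$ and $h'\psi_0/(1-h^2)$. Here $\theta=O(\epsilon^2\omega)$.

The exact and flat operators differ by brackets with $b$, and by $O(\epsilon)$ times transverse derivatives. The latter do not act on $h$. By (25), the differences $\eta_j=\psi_j-\tilde\psi_j$ thus satisfy

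$$\|D_-\eta_1-\mathcal D\eta_2\|+\|D_+\eta_2-\bar{\mathcal D}\eta_1\|\le\epsilon(1+\epsilon\omega)\mathcal P .$$

They are $O(\epsilon)$ initially. The unweighted energy identity for this pair gives

$$\|\psi_2-\phi_2-h'X\|\le\epsilon(1+\epsilon\omega)\mathcal P.\tag{26}$$

*The energy.* We substitute (25) and (26) into $\mathcal E=\|\psi_0\|^2+2\|\psi_1\|^2+\|\psi_2\|^2$. The flat energy is conserved and equals $\mathcal E(0)+O(\epsilon)$. Up to the error allowed in (20),

$$\mathcal E(t)-\mathcal E(0)=\int\big(2h'\,\mathrm{Re}\,\bar\phi_2\cdot X+h'^2|X|^2\big)d^3x .$$

Finally, $h'=-\partial_zh$ and $h'^2=\frac12\epsilon^2\omega^2-\frac12\partial_z(hh')$. Integration by parts bounds both derivative terms by $\epsilon(1+\epsilon\omega)\mathcal P$. This proves (20).

### B. Late-time heating: $U(1)$ vs $SU(2)$

At fixed $(\tau,\mathbf n)$ and large $r$, the flat solution has a radiation field:

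$$r\mathbf E\to\mathcal N(\tau,\mathbf n),\qquad r\mathbf B\to\mathbf n\times\mathcal N .$$

We use a gauge that is regular at future null infinity and has $A_\tau=0$ there. The colour memory [9] is the tangent vector field

$$M(\mathbf n)=\int\mathcal N(\tau,\mathbf n)\,d\tau .$$

The integral converges by (15), and $|M|$ is gauge invariant. We now show that $M$ determines the growth of $W$.

Integrating (17) along a ray, with $\xi\,dt=d\tau$, gives $|X|\le C/\langle t_0\rangle$. Rays that start in $r\le2$ therefore contribute $O(1)$ to $W$. Every other contributing ray enters the cone $\tau=-2$ at a point $\rho\,\mathbf n$, with $\rho=t_0+2$. At time $t$ it is at $\rho\,\mathbf n+(t+2-\rho)\hat{\mathbf z}$, so $d^3x=\xi(\mathbf n)\rho^2d\rho\,d\Omega$. Setting $t_0=\beta t$,

$$\frac{W(t)}t=\int_0^1d\beta\int d\Omega\;\xi\,|\rho X|^2+O(1/t),\qquad|\rho X|\le C.\tag{27}$$

Fix $0<\beta<1$ and $\mathbf n\ne\hat{\mathbf z}$, and split the ray at $\tau=\tau_1$. By (17), the part with $\tau>\tau_1$ contributes at most $C(\tau_1^{-2}+\rho^{-1})$ to $\rho X$.

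The part with $\tau\le\tau_1$ has bounded duration, so it is completed before time $t$ when $t$ is large. The coordinates $(\tau,1/r,\mathbf n)$ are regular at null infinity. In them, this segment and its tangent converge to a segment of the generator labelled by $\mathbf n$. Parallel transport along it therefore tends to the identity. Moreover, (16) gives

$$\rho\,\phi_0\,dt\;\longrightarrow\;\tfrac12e^{i\varphi}(\mathcal N_\vartheta-i\mathcal N_\varphi)\,d\tau .$$

Transport along the rest of the ray preserves the norm. Letting $t\to\infty$ and then $\tau_1\to\infty$, we find $|\rho X|^2\to|M|^2/4$. Dominated convergence in (27) gives

$$\lim_{t\to\infty}\frac{W(t)}t=\frac14\int d\Omega\,(1-\cos\vartheta)\,|M|^2.\tag{28}$$

Now let $\epsilon\to0$ with $\epsilon\omega$ bounded below by a positive constant. This includes the usual short-wave limit at fixed GW energy flux. Take any times with

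$$t\to\infty,\qquad t\le\epsilon^{-1/p}.\tag{29}$$

The error in (20), divided by $\epsilon^2\omega^2t$, is then $O(1/t)$. We obtain the third result:

$$\boxed{\;\frac{\mathcal E(t)-\mathcal E(0)}{\epsilon^2\omega^2\,t}\;\longrightarrow\;\frac18\int d\Omega\,(1-\cos\vartheta)\,|M|^2\;}\tag{30}$$

No expansion in $g$ or in the field amplitude has been made.

It remains to find when $M\ne0$. Let $\alpha_A(\tau,\mathbf n)$ be the angular potential at null infinity, with $\alpha=0$ for $\tau\le-1$, so that $\mathcal N=-\partial_\tau\alpha$. The constraints there are [9]

$$\partial_\tau(r^2E_r)=\nabla\cdot\mathcal N+g[\alpha^A,\mathcal N_A],\qquad r^2B_r=\mathrm{curl}\,\alpha+g[\alpha_\vartheta,\alpha_\varphi].$$

By (15), $r^2E_r$ and $r^2B_r$ vanish as $\tau\to\infty$. Hence

$$\nabla\cdot M=g\int[\alpha^A,\partial_\tau\alpha_A]\,d\tau,\qquad\mathrm{curl}\,M=g[M_\vartheta,M_\varphi].\tag{31}$$

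For $U(1)$, both right-hand sides are zero. Then $M$ is a harmonic one-form on the sphere and vanishes, in agreement with (14). For $SU(2)$, $M\ne0$ whenever net colour is radiated in some direction. We give two examples.

*Two weakly coupled pulses.* Let $\mathbf f\neq0$ be a smooth divergence-free field with small support. Take

$$\mathbf A=\mathbf f(\mathbf x)\,\mathsf T_1,\qquad\boldsymbol\Pi=-\mathbf f(\mathbf x-\mathbf d)\,\mathsf T_2,$$

with disjoint supports inside the unit ball. The Gauss law then holds for every $g$.

Let $\Phi(\tau,\mathbf n)$ be the radiation potential of the free wave with data $\mathbf A=0$, $\partial_t\mathbf A=\mathbf f$. At $g=0$,

$$\alpha=\partial_\tau\Phi(\tau,\mathbf n)\,\mathsf T_1+\Phi(\tau+\mathbf n\cdot\mathbf d,\mathbf n)\,\mathsf T_2 .$$

Choose $\mathbf d$ perpendicular to a direction in which $\Phi$ is not identically zero. In that direction, the integral in (31) equals $2\mathsf T_3\int|\partial_\tau\Phi|^2d\tau\ne0$.

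The solution depends continuously on $g$ on compact parts of the cylinder, so $g^{-1}\nabla\cdot M$ has a non-zero continuous limit. Pairing it with a test function supported away from $\hat{\mathbf z}$ shows that the limit in (30) is at least $cg^2$ for small $g$, with $c>0$. Thus any sufficiently small non-zero coupling produces linear heating.

*Sphaleron-type pulses.* Consider the spherical ansatz

$$A_t=0,\qquad A^a_i=\epsilon_{aij}n_j\,\frac{1-w(t,r)}{gr},$$

which is preserved by the flat evolution. Choose any smooth data with $w=1$ at the origin, and with $w=-1$, $\partial_tw=0$ for $r\ge1$. Both $w=1$ and $w=-1$ are vacua, so the data are localised. Related solutions describe sphaleron decay [14].

Here $|B_r|=|1-w^2|/gr^2$, so (15) gives $|1-w^2|\le C\langle\tau\rangle^{-2}$. The region of large $\tau$ is connected and contains the centre, where $w=1$. Therefore $w\to1$ uniformly as $\tau\to\infty$, while $w=-1$ for $\tau\le-1$.

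Since $rE^a_i=\epsilon_{aij}n_j\,\partial_tw/g$ and $A_t=0$, we find

$$M^a_i=\frac2g\,\epsilon_{aij}n_j,\qquad|M|^2=\frac8{g^2}.$$

Equation (30) becomes

$$\mathcal E(t)-\mathcal E(0)=\frac{4\pi\epsilon^2\omega^2}{g^2}\;t\,\big(1+o(1)\big).\tag{32}$$

The rate does not depend on the profile, size or energy of the pulse.

To compare the two theories, fix $\epsilon\omega$ and either set of data. By (14), the $U(1)$ energy is bounded uniformly in $t$ and $\epsilon$. By (30), the $SU(2)$ energy reaches at least a constant times $\epsilon^{-1/p}$. The ratio of the two is unbounded as the strain tends to zero.

### C. The $CP$-odd density

The definitions of the $\psi_j$ give

$$a^2\,\mathbf E\cdot\mathbf B=2\,\mathrm{Im}(\psi_1\cdot\psi_1-\psi_0\cdot\psi_2).$$

Hence $\int|\mathbf E\cdot\mathbf B|\,dV\le2\sqrt{N_+N_-}$. By (10), every solution in a luminal wave satisfies

$$\limsup_{t\to\infty}\frac1t\int|\mathbf E\cdot\mathbf B|\,dV\le4\sqrt S\,N_- .\tag{33}$$

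The Chern–Simons number therefore changes at most quadratically in time.

For localised pulses, (25) and (26) also determine the density:

$$\mathbf E\cdot\mathbf B=\mathring{\mathbf E}\cdot\mathring{\mathbf B}-2h'\,\mathrm{Im}(\phi_0\cdot X),$$

with an $L^1$ error of at most $\epsilon(1+\epsilon\omega)\mathcal P$. The induced term is of order $\epsilon\omega$, but it alternates in sign with $h'$. Integration by parts bounds its volume integral by $\epsilon\mathcal P$. In the short-wave limit at fixed $\epsilon\omega$ and $t$, the wave thus modulates the local source of chirality without changing the net source.

## IV. Discussion and conclusion

We have bounded the growth of gauge fields in a plane space-time oscillation, for every compact group and with the self-interaction treated exactly. The energy is bounded for subluminal waves and grows at most quadratically for luminal ones. It can grow exponentially only for superluminal waves. The resonance reported in Ref. [8] therefore cannot persist in the travelling wave (1).

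The non-abelian enhancement suggested there does exist, and for localised pulses it comes from colour memory. A ray of the GW that crosses the expanding pulse at radius $\rho$ acquires a converted amplitude proportional to $M/\rho$. The area of the pulse grows as $\rho^2$, so the absorbed power tends to a constant. For a source-free Maxwell pulse, the leading contributions cancel across the shell.

Dividing the power in (30) by the GW flux $\epsilon^2\omega^2/32\pi G_N$ gives the absorption cross-section

$$\Sigma=4\pi G_N\int d\Omega\,(1-\cos\vartheta)\,|M|^2 .$$

It is independent of frequency, and equals $128\pi^2G_N/g^2$ for sphaleron-type pulses.

As in Ref. [8], the fields are classical and the metric is prescribed, so confinement and back reaction are not included. The bounds (7), (8), (10) and (14) hold for all time. The linear law (30) is proved in the window (29), whose exponent depends on the data. Whether the linear growth continues indefinitely at fixed strain remains open, although Eq. (10) limits any later growth to $t^2$.
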